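\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,microtype}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[A submartingale proof of the Poisson limit theorem]
{A submartingale proof \\ of the Poisson limit theorem \\
for the Robinson--Schensted correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marciniak, Ma\'slanka and \'Sniady showed that the bottom rows in the
Plancherel growth process grow, locally in time, like independent Poisson
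processes. We give a short proof whose only combinatorial input is that the
Robinson--Schensted correspondence is a bijection. The limit shape theorem
and jeu de taquin, on which the original proof depends, are replaced by a
second moment computation. The argument gives a polynomial rate of
convergence, and it yields the value of Ulam's constant instead of using it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}

We identify a Young diagram with the sequence
$\lambda=(\lambda_0,\lambda_1,\dots)$ of its row lengths, so that the rows
are numbered by $\N_0=\{0,1,\dots\}$ and the longest one, called the
\emph{bottom row}, has number $0$. We write $\Y$ for the set of all
diagrams, $\Y_n$ for those with $n$ boxes, and $e_r$ for the $r$-th unit
vector. For $\lambda,\mu\in\Y$ the symbol $\lambda\nearrow\mu$ means that
$\mu=\lambda+e_r$ for some $r$.

Let $d_\lambda$ count the standard Young tableaux of shape $\lambda$, that
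is, the paths $\emptyset\nearrow\cdots\nearrow\lambda$. If a sequence
$\lambda$ is not a Young diagram, we put $d_\lambda=0$.

The total variation distance between discrete probability measures is
$\delta(\kappa,\pi)=\frac12\sum_z|\kappa(z)-\pi(z)|$. For random variables,
$\delta$ refers to their distributions.

\subsection{Plancherel growth process}

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$, and let
$\lambda^{(n)}$ be the shape which the Robinson--Schensted correspondence
assigns to $(\xi_1,\dots,\xi_n)$. The random path
$\emptyset=\lambda^{(0)}\nearrow\lambda^{(1)}\nearrow\cdots$ is \emph{the
Plancherel growth process}.

The correspondence is a bijection between permutations of $n$ letters and
pairs of standard tableaux with a common shape in $\Y_n$, and the second
tableau of the pair records the path $\lambda^{(0)},\dots,\lambda^{(n)}$;
see \cite[Chapter~1]{Rom15}. Hence for every path
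$\emptyset=\mu^{(0)}\nearrow\cdots\nearrow\mu^{(n)}$
\begin{equation}\label{eq:path}
  \PP\big\{\lambda^{(0)}=\mu^{(0)},\dots,\lambda^{(n)}=\mu^{(n)}\big\}
  =\frac{d_{\mu^{(n)}}}{n!}.
\end{equation}
This formula is all that we shall assume about the process.

\subsection{The main result: Poisson limit with a rate of convergence}

Fix $k\in\N_0$. For $n\in\N_0$ and $t\in\R$ put
\begin{gather*}
  \Lambda^{(n)}=\big(\lambda^{(n)}_0,\dots,\lambda^{(n)}_k\big),\qquad
  n_t=\max\big(n+\lfloor t\sqrt n\rfloor,\,0\big),\\
  \Delta_n(t)=\Lambda^{(n_t)}-\Lambda^{(n)}.
\end{gather*}
Let $\mathbf N=(N_0,\dots,N_k)$ consist of independent Poisson processes of
intensity $1$, indexed by $t\in\R$ and normalized by $\mathbf N(0)=0$.

\begin{theorem}\label{thm:main}
For all $t_1,\dots,t_u\in\R$ the distance
\[
  \delta\Big(\big(\Delta_n(t_1),\dots,\Delta_n(t_u)\big),\;
             \big(\mathbf N(t_1),\dots,\mathbf N(t_u)\big)\Big)
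\]
tends to zero as $n\to\infty$. More precisely, it is $O(n^{-\gamma})$ with
$\gamma=2^{-2k-3}$.
\end{theorem}

The convergence is the main theorem of Marciniak, Ma\'slanka and \'Sniady
\cite[Theorem~1.1]{MMS20}. The rate comes out of our argument at no extra
cost, and we do not claim that it is sharp. We complete the proof in
Section~\ref{sec:proof-main}.

\subsection{The idea behind the proof: reciprocity of growth and decay}

Let $E^{(n)}_r$ be the event that $\lambda^{(n)}=\lambda^{(n-1)}+e_r$.

\subsubsection{Earlier proofs}

Poisson behavior of the bottom row was predicted by Hammersley
\cite{Ham72}. Aldous and Diaconis \cite[Theorem~5(b)]{AD95} established it,
in a Poissonized form, by a hydrodynamic analysis of Hammersley's particle
system. Their result corresponds to $k=0$.

For general $k$ the only proof known to us is the one in \cite{MMS20}. It
starts from the bound $\PP(E^{(n)}_r)\le 1/\sqrt n$, which Vershik and Kerov
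\cite{VK85} obtained for $r=0$ from the Cauchy--Schwarz inequality. The
insight of \cite{MMS20} is that near equality in this bound makes the
successive steps nearly independent. The difficulty therefore lies in the
matching lower bound, a result first proved by Okounkov
\cite[Proposition~2]{Oko00}. In \cite[Section~2.3]{MMS20} it takes three
stages.
\begin{itemize}
\item The limit shape theorem \cite{LS77,VK77} bounds the partial sums of
  the probabilities $\PP(E^{(n)}_r)$ from below.
\item A result on jeu de taquin trajectories \cite{RS15} shows that
  $\sum_{r\le k}\PP(E^{(n)}_r)$ is monotone in $n$.
\item A Tauberian argument passes from the sums to the individual terms.
\end{itemize}
We need none of these, nor the hook-length formula.

\subsubsection{The present proof}

Consider the bottom row. Given $\lambda^{(n)}$, let $p_n$ be the probability
that this row grows in the next step, and $q_n$ the probability that it grew
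in the last one. It turns out that
\[
  M_n=nq_n \quad\text{is a non-negative submartingale with}\quad \E M_n^2=n,
\]
so that $\E(M_{n+1}-M_n)^2\le1$. On the other hand, whenever the row grows,
$M_{n+1}$ is exactly $1/p_n$. Together these facts force $p_nM_n\approx1$.
Now $\sqrt n\,p_n$ and $\sqrt n\,q_n$ are non-negative, their second moments
are at most $1$, and their product is close to $1$. Thus both are close
to~$1$.

For a higher row the computation acquires an error term, caused by the event
that the row is as long as the one beneath it. The result for that lower row
shows that this event is rare. Consequently, when time is run backwards,
each of the bottom rows loses a box with conditional probability about
$1/\sqrt n$ per step, and the Poisson limit follows.

\subsection{The link with other work}

The probabilities $p_n$ and $q_n$ are Kerov's transition and cotransition
probabilities \cite{Ker00}. The second moment computation in
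Section~\ref{sec:moments} is that of Vershik and Kerov \cite{VK85}; see also
\cite[Section~1.19]{Rom15}. Lemma~\ref{lem:drift} is a one-row version of the
commutation relation for the up and down operators \cite{Sta88}. Its
time-reversed counterpart for the bottom row appears, for a different
purpose, in the work of Li \cite[Lemma~5.1]{Li26}. Other martingales along
the Plancherel growth process were studied by Fulman \cite{Ful06}.

Without the rate, Theorem~\ref{thm:rates} below can be read off from the
proof of \cite[Lemma~2.9]{MMS20}. Our contribution is its direct derivation
from the increments of $M_n$. The passage from conditional probabilities to
a Poisson limit is classical \cite{Fre74,Ser75}. We carry it out by
exchanging one step at a time, as in \cite[Lemma~2.11]{MMS20}.

\section{Estimates for the growth probabilities}

\subsection{Growth and decay of a given row}

Counting paths in \eqref{eq:path} gives, for $\lambda\in\Y_n$ and
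$\lambda\nearrow\mu$,
\begin{equation}\label{eq:marginals}
  \PP\big\{\lambda^{(n)}=\lambda\big\}=\frac{d_\lambda^2}{n!},\qquad
  \PP\big\{\lambda^{(n)}=\lambda,\ \lambda^{(n+1)}=\mu\big\}
  =\frac{d_\lambda d_\mu}{(n+1)!}.
\end{equation}
By summing over $\mu$ we recover the branching rule
\begin{equation}\label{eq:branching}
  \sum_{s\ge0}d_{\lambda+e_s}=(n+1)\,d_\lambda
  \qquad\text{for }\lambda\in\Y_n.
\end{equation}

Define the random variables
\[
  p_{r,n}=\frac{d_{\lambda^{(n)}+e_r}}{(n+1)\,d_{\lambda^{(n)}}},\qquad
  q_{r,n}=\frac{d_{\lambda^{(n)}-e_r}}{d_{\lambda^{(n)}}}.
\]
By \eqref{eq:marginals} we have
$p_{r,n}=\PP\big(E^{(n+1)}_r\mid\lambda^{(n)}\big)$. By \eqref{eq:path}, once
$\lambda^{(n)},\dots,\lambda^{(n')}$ are given, all paths from $\emptyset$ to
$\lambda^{(n)}$ are equally likely. Therefore
\begin{equation}\label{eq:backward}
  q_{r,n}=\PP\big(E^{(n)}_r\mid\lambda^{(n)},\dots,\lambda^{(n')}\big)
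  \qquad\text{for all }n'\ge n\ge1.
\end{equation}
The whole of Theorem~\ref{thm:main} rests on the following estimate.

\begin{theorem}\label{thm:rates}
For each $r\in\N_0$, as $n\to\infty$,
\[
  \E\big(\sqrt n\,q_{r,n}-1\big)^2=O\big(n^{-a_r}\big),
  \qquad\text{where }a_r=4^{-r-1}.
\]
\end{theorem}

We prove it in Section~\ref{sec:proof-rates}, after three short lemmas. Until
then the row $r$ is fixed, $n\ge1$, and we abbreviate
\[
  p_n=p_{r,n},\qquad M_n=n\,q_{r,n}.
\]
For $j\ge0$ let $B_j$ be the event that the row $r$ is \emph{blocked} at
time $j$, meaning that $\lambda^{(j)}+e_r\notin\Y$, and let
$\beta_j=\PP(B_j)$. The bottom row is never blocked. For $r\ge1$ the event
$B_j$ says that $\lambda^{(j)}_{r-1}=\lambda^{(j)}_r$.

\subsection{Second moments}\label{sec:moments}

The map $\lambda\mapsto\lambda+e_r$ is injective, so \eqref{eq:marginals}
gives, for every row and also for $n=0$,
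\begin{equation}\label{eq:p2}
  \E p_{r,n}^2
  =\frac1{n+1}\sum_{\lambda\in\Y_n}\frac{d_{\lambda+e_r}^2}{(n+1)!}
  \le\frac1{n+1}.
\end{equation}
The diagrams of the form $\lambda-e_r$ with $\lambda\in\Y_n$ are exactly the
elements of $\Y_{n-1}$ in which the row $r$ is not blocked, so
\begin{equation}\label{eq:M2}
  \E M_n^2=n\sum_{\lambda\in\Y_n}\frac{d_{\lambda-e_r}^2}{(n-1)!}
  =n\,(1-\beta_{n-1}).
\end{equation}

\subsection{How much can change in one step?}

\begin{lemma}\label{lem:drift}
We have $\E\big(M_{n+1}\mid\lambda^{(n)}\big)\ge M_n-\ind_{B_n}$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda^{(n)}$ and $\nu=\lambda-e_r$. If $\nu\notin\Y$, then
$M_n=0$ and there is nothing to prove, so assume that $\nu\in\Y_{n-1}$. By
\eqref{eq:marginals},
\begin{align*}
  \E\big(M_{n+1}\mid\lambda^{(n)}\big)
  &=\sum_{s:\ \lambda+e_s\in\Y}
    \frac{d_{\lambda+e_s}}{(n+1)\,d_\lambda}\cdot
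    \frac{(n+1)\,d_{\nu+e_s}}{d_{\lambda+e_s}}\\
  &=\sum_{s:\ \lambda+e_s\in\Y}\frac{d_{\nu+e_s}}{d_\lambda}.
\end{align*}
Without the restriction on $s$, the last sum would equal
$n\,d_\nu/d_\lambda=M_n$ by \eqref{eq:branching}. The restriction removes no
non-zero term with $s\ne r$: if $\nu+e_s$ is a diagram, then so is its union
with $\nu+e_r$, and this union is $\lambda+e_s$. The term with $s=r$ equals
$1$, and it is removed exactly on $B_n$.
\end{proof}

\begin{lemma}\label{lem:increment}
We have $\E(M_{n+1}-M_n)^2\le1+\sqrt{n\beta_{n-1}}+2\sqrt{n\beta_n}$.
\end{lemma}

\begin{proof}
Since $M_n$ is a non-negative function of $\lambda^{(n)}$,
Lemma~\ref{lem:drift}, followed by \eqref{eq:M2} and the Cauchy--Schwarz
inequality, gives
\begin{align*}
  \E(M_{n+1}-M_n)^2
  &=\E M_{n+1}^2-\E M_n^2-2\,\E\big[M_n(M_{n+1}-M_n)\big]\\
  &\le\E M_{n+1}^2-\E M_n^2+2\,\E\big[M_n\ind_{B_n}\big]\\
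  &\le1+n(\beta_{n-1}-\beta_n)+2\sqrt{n\beta_n}.
\end{align*}
For $r=0$ we are done. For $r\ge1$ a blocked row stays blocked unless the
row $r-1$ grows. Hence, by the Cauchy--Schwarz inequality and \eqref{eq:p2},
\[
  \beta_{n-1}-\beta_n\le\PP\big(B_{n-1}\cap E^{(n)}_{r-1}\big)
  =\E\big[\ind_{B_{n-1}}\,p_{r-1,n-1}\big]\le\sqrt{\beta_{n-1}/n}.
  \qedhere
\]
\end{proof}

\subsection{Reciprocity}

\begin{lemma}\label{lem:reciprocity}
We have
\[
  \E\big(\sqrt n\,q_{r,n}-1\big)^2
  \le4\beta_n+4\,n^{-1/4}\sqrt{\E(M_{n+1}-M_n)^2}.
\]
\end{lemma}

\begin{proof}
Put $x=\sqrt n\,p_n$ and $y=\sqrt n\,q_{r,n}$. By \eqref{eq:p2} and
\eqref{eq:M2}, both $\E x^2$ and $\E y^2$ are at most $1$. Moreover
$x+y\ge2\sqrt{xy}\ge2-2|1-xy|$, because $\sqrt z\ge\min(z,1)$ for $z\ge0$.
Since $xy=p_nM_n$, we obtain
\begin{equation}\label{eq:amgm}
  \E(x-1)^2+\E(y-1)^2\le4-2\,\E(x+y)\le4\,\E|1-p_nM_n|.
\end{equation}

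On $B_n$ we have $p_n=0$ and $|1-p_nM_n|=1$. Outside $B_n$, given
$\lambda^{(n)}=\lambda$, the event $E^{(n+1)}_r$ has probability $p_n>0$, and
on this event
\[
  M_{n+1}=\frac{(n+1)\,d_\lambda}{d_{\lambda+e_r}}=\frac1{p_n}.
\]
As $|1-p_nM_n|=p_n\,|1/p_n-M_n|$ outside $B_n$, it follows that
\[
  \E|1-p_nM_n|=\beta_n+\E\Big[\ind_{E^{(n+1)}_r}\,|M_{n+1}-M_n|\Big].
\]
Now $\PP\big(E^{(n+1)}_r\big)=\E p_n\le n^{-1/2}$ by \eqref{eq:p2}. We apply
the Cauchy--Schwarz inequality to the last term and insert the result into
\eqref{eq:amgm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rates}}\label{sec:proof-rates}

\begin{proof}
We use induction on $r$. For $r=0$ all $\beta_n$ vanish, and
Lemmas~\ref{lem:increment} and~\ref{lem:reciprocity} give the bound
$4n^{-1/4}$.

Let $r\ge1$. On $B_n$ no box can be removed from the row $r-1$, so
$q_{r-1,n}=0$ there. The inductive hypothesis gives
\[
  \beta_n\le\E\big(\sqrt n\,q_{r-1,n}-1\big)^2=O\big(n^{-4a_r}\big).
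\]
Lemma~\ref{lem:increment} now shows that
$\E(M_{n+1}-M_n)^2=O\big(n^{1/2-2a_r}\big)$, and
Lemma~\ref{lem:reciprocity} gives the bound $O(n^{-a_r})$.
\end{proof}

\begin{remark}
Since $\E\lambda^{(n)}_r=\sum_{j=1}^n\E q_{r,j}$, Theorem~\ref{thm:rates}
implies that $\E\lambda^{(n)}_r/\sqrt n\to2$. For $r=0$ this is the classical
answer to Ulam's problem on longest increasing subsequences.
\end{remark}

\section{Proof of the main result}

\subsection{Asymptotic independence}

The increment $X_j=\Lambda^{(j)}-\Lambda^{(j-1)}$ takes values in the set
$S=\{0,e_0,\dots,e_k\}\subset\Z^{k+1}$, and $X_j=e_r$ exactly on
$E^{(j)}_r$. For each large $n$ let $\pi_n$ be a probability measure on
$\Z^{k+1}$ with
\begin{equation}\label{eq:pi}
  \pi_n(e_r)=\frac1{\sqrt n}+O\Big(\frac1n\Big)\quad(0\le r\le k),\qquad
  \pi_n(S^c)=O\Big(\frac1n\Big).
\end{equation}
Let $Z_1,Z_2,\dots$ have the distribution $\pi_n$ and be independent of each
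other and of the growth process. Recall that $\gamma=2^{-2k-3}=a_k/2$.

\begin{proposition}\label{prop:independence}
Fix $c>0$. As $n\to\infty$, uniformly over the integers $m,\ell$ such that
$n-c\sqrt n\le m\le m+\ell\le n+c\sqrt n$,
\begin{multline*}
  \delta\Big(\big(X_{m+1},\dots,X_{m+\ell},\lambda^{(m+\ell)}\big),\;
             \big(Z_{m+1},\dots,Z_{m+\ell},\lambda^{(m+\ell)}\big)\Big)\\
  =O\big(\ell\,n^{-1/2-\gamma}\big).
\end{multline*}
\end{proposition}

\begin{proof}
The two vectors are $W_m$ and $W_{m+\ell}$, where
\[
  W_j=\big(Z_{m+1},\dots,Z_j,\,X_{j+1},\dots,X_{m+\ell},\,
           \lambda^{(m+\ell)}\big).
\]
Let $m<j\le m+\ell$. The vectors $W_{j-1}$ and $W_j$ differ in one
coordinate, which is $X_j$ in the former and $Z_j$ in the latter. Condition
on $Z_{m+1},\dots,Z_{j-1}$ and on $\lambda^{(j)},\dots,\lambda^{(m+\ell)}$.
This fixes all the other coordinates. The conditional distribution of $Z_j$
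is $\pi_n$. By \eqref{eq:backward}, that of $X_j$ is the probability measure
$\kappa$ on $S$ with $\kappa(e_r)=q_{r,j}$. Both measures have total
mass~$1$, so $|\kappa(0)-\pi_n(0)|$, and hence also $\delta(\kappa,\pi_n)$,
is at most $\sum_{z\ne0}|\kappa(z)-\pi_n(z)|$. Averaging over the condition
gives
\[
  \delta(W_{j-1},W_j)
  \le\pi_n(S^c)+\sum_{r=0}^k\E\big|q_{r,j}-\pi_n(e_r)\big|.
\]
In our range $j^{-1/2}=n^{-1/2}+O(1/n)$, while Theorem~\ref{thm:rates} gives
$\E|q_{r,j}-j^{-1/2}|=O(n^{-1/2-\gamma})$ for $r\le k$. By \eqref{eq:pi} the
right-hand side is therefore $O(n^{-1/2-\gamma})$. It remains to sum over
$j$.
\end{proof}

\begin{remark}
Take $m=n$ and let $\pi_n$ be supported on $S$, with $\pi_n(e_r)=1/\sqrt n$.
Proposition~\ref{prop:independence} then gives \cite[Theorem~2.2]{MMS20},
including the asymptotic independence from the final diagram. That is the
statement from which \cite{MMS20} deduces the local limits of the recording
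and insertion tableaux.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

\begin{proof}
Take $\mathbf N$ independent of the growth process, and put $h=1/\sqrt n$ and
\[
  Z_j=\mathbf N\big((j-n)h\big)-\mathbf N\big((j-n-1)h\big).
\]
These vectors are independent. Their common distribution satisfies
\eqref{eq:pi}, since $\pi_n(e_r)=h\exp(-(k+1)h)$ and
$\pi_n(S^c)\le(k+1)^2h^2$.

Let $T=\max_i|t_i|$, and let $n$ be so large that
$n_t=n+\lfloor t\sqrt n\rfloor$ for $|t|\le T$. For such $t$,
\[
  \Delta_n(t)=\sum_{n<j\le n_t}X_j-\sum_{n_t<j\le n}X_j,
\]
where at least one of the sums is empty. The same expression in the $Z_j$
equals $\mathbf N\big(\lfloor t\sqrt n\rfloor h\big)$. We use
Proposition~\ref{prop:independence} with $c=T+1$, $m=n_{-T}$ and
$m+\ell=n_T$. Applying one map to two random vectors cannot increase their
distance, so
\[
  \delta\Big(\big(\Delta_n(t_i)\big)_{1\le i\le u},\;
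  \big(\mathbf N(\lfloor t_i\sqrt n\rfloor h)\big)_{1\le i\le u}\Big)
  =O(n^{-\gamma}).
\]
Finally, $0\le t_i-\lfloor t_i\sqrt n\rfloor h<h$. Hence the second vector
differs from $\big(\mathbf N(t_i)\big)_{1\le i\le u}$ with probability at
most $u(k+1)h=O(n^{-1/2})$, and the theorem follows.
\end{proof}

\end{document}
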